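\documentclass[11pt,a4paper,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\sech}{sech}

\title{On the number of bifurcation points for the H\'enon problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonradial bifurcation, with respect to the power $p$, for the H\'enon equation in the ball. In every dimension and for every $\al>0$, we prove that the singular eigenvalue of the positive radial solution is strictly monotone both in $p$ and in $\al$. Hence there are exactly $\lceil\al/2\rceil$ bifurcation points, and the Morse index is determined in the whole existence range. In the disc these points give rise to pairwise disjoint branches which reach $p=\infty$. For solutions with $m$ nodal zones we show that each of the $m$ singular eigenvalues produces global bifurcation. For $\al$ outside a countable set, the resulting number of bifurcation points is quadratic in $m$. For nodal solutions in dimension $N\ge3$ the monotonicity fails when $\al$ is large, and this creates further bifurcation points.
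\end{abstract}

\maketitle

\section{Introduction}

We consider the H\'enon problem \cite{H}
\begin{equation}\label{H}
\begin{cases}
-\Delta u=|x|^{\al}|u|^{p-1}u & \text{in } B,\\
u=0 & \text{on }\partial B,
\end{cases}
\end{equation}
where $B$ is the unit ball of $\R^N$, $N\ge2$, $\al\ge0$ and $1<p<p_\al$. Here $p_\al=\infty$ if $N=2$ and $p_\al=\frac{N+2+2\al}{N-2}$ if $N\ge3$, so that $p_0$ is the Sobolev exponent. For each $m\ge1$ there is a unique radial solution $u_p$ with $m$ nodal zones and $u_p(0)>0$, see \cite{Ni,NN,AG2}. As $p$ varies it describes a curve $\mathcal S^m$.

For $\al>0$ even positive solutions need not be radial. This was proved for ground states and large $\al$ in \cite{SSW}; recent results, also for supercritical $p$, are in \cite{Du,GG}. Bifurcation from $\mathcal S^1$ was first obtained by Amadori and Gladiali \cite{AG14} for $\al\le1$. Gladiali and Ianni \cite{GI} treated $\mathcal S^2$ for $N=2$ and $\al=0$.

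The closest work to ours is by Amadori \cite{Am}. She finds at least $\lceil\al/2\rceil$ nonradial bifurcation points on $\mathcal S^1$. She also finds bifurcation points on $\mathcal S^2$ in the disc, and a number of them which is linear in $m$ on $\mathcal S^m$ when $N\ge3$. Her proof compares the limits of the first singular eigenvalue of the linearized operator at the two ends of $(1,p_\al)$, computed in \cite{Ama,AG3,AG4}, and uses the fixed point index in cones. The limits as $p\to\infty$ in the disc were later found for every $m$ by Amadori, De Marchis and Ianni \cite{ADI}, who also point out that other eigenvalues may play a role.

Much less is known inside the interval $(1,p_\al)$. Du \cite{Du} gives explicit sufficient conditions for the positive radial solution to be unstable in a given spherical mode. The dependence on $\al$ reduces to a scaling in the disc \cite{SS1}. In higher dimension it has been studied for $p$ close to $p_\al$ in \cite{FN}, and for large $\al$ in \cite{KW,SS2}. In particular K\"ubler and Weth \cite{KW} prove that the singular eigenvalues are monotone in $\al$ for $\al$ large. To our knowledge no monotonicity in $p$, and no upper bound on the number of bifurcation points, was available.

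Here we settle the count for positive solutions, by proving monotonicity in both parameters without restrictions. The idea is to differentiate the eigenvalue problem keeping fixed, instead of the radius, one of the two classical homology invariants of the Lane--Emden equation (see \cite[Chapter IV]{Ch}). One invariant is suited to $p$ and the other to $\al$, and in both cases the derivative becomes the integral of a positive function. For nodal solutions we compare the Leray--Schauder degree in two symmetry classes. This detects all the singular eigenvalues, whereas the index in cones only sees the first one.

The results are stated in Section \ref{sec:stat}. Section \ref{sec:prel} collects the properties of the singular eigenvalues that we need, Section \ref{sec:mon} proves the monotonicity, and Section \ref{sec:bif} contains the bifurcation arguments.

\section{Statement of the main results}\label{sec:stat}

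Let $L_p=-\Delta-p|x|^\al|u_p|^{p-1}$. The singular problem $L_p\psi=\widehat\Lambda\psi/|x|^2$, with Dirichlet conditions, has exactly $m$ negative radial eigenvalues \cite{AG1,AG2}. We write them as
\[
-J_i(J_i+N-2),\qquad J_1>\dots>J_m>0,\qquad J_i=J_i(p,\al).
\]
The solution $u_p$ is degenerate exactly when some $J_i$ is an integer. We denote by $\mathcal H_j$ the space of spherical harmonics of degree $j$, by $N_j$ its dimension, and by $[t]$ and $\lceil t\rceil$ the floor and the ceiling of $t$.

Let $E=\{u\in C^1(\overline B):u=0\text{ on }\partial B\}$. For fixed $\al$, let $\Sigma^m$ be the closure in $(1,p_\al)\times E$ of the set of solutions $(p,u)$ of \eqref{H} not lying on $\mathcal S^m$. Near $\mathcal S^m$ these solutions are nonradial, because $u_p$ is radially nondegenerate. So we call the points of $\mathcal S^m\cap\Sigma^m$ \emph{nonradial bifurcation points}. The \emph{branch} through such a point is its connected component in $\Sigma^m$. A branch which is not compact contains a sequence along which $\|u\|_E\to\infty$, or $p\to p_\al$, or $p\to1$.

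\begin{theorem}[Exact count for positive solutions]\label{t:pos}
Let $N\ge2$ and $m=1$. Then $J_1$ is real analytic and
\[
\partial_pJ_1>0,\qquad \partial_\al J_1>0\qquad\text{for all }\al\ge0,\ 1<p<p_\al .
\]
For every $\al>0$ there are exponents $1<q_1<\dots<q_{\lceil\al/2\rceil}<p_\al$ with the following properties.
\begin{enumerate}[i)]
\item $u_p$ is degenerate if and only if $p$ is one of the $q_n$. Its Morse index is
\[
1+\sum_{n:\ q_n<p}N_n .
\]
\item The curve $\mathcal S^1$ has exactly $\lceil\al/2\rceil$ nonradial bifurcation points, namely the points $(q_n,u_{q_n})$. Each of their branches consists of positive solutions, is not compact, and stays away from $p=1$. Among $O(N-1)$-invariant functions, the solutions near $(q_n,u_{q_n})$ form $\mathcal S^1$ and one further analytic curve.
\item The map $\al\mapsto q_n(\al)$ is an analytic decreasing bijection from $(2n-2,\infty)$ onto $(1,p_{2n-2})$.
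\end{enumerate}
\end{theorem}

Thus the lower bound in \cite[Theorem 2.1]{Am} is sharp for every $N$ and $\al$. For positive solutions, the theorem also removes the assumption that $\al$ is large from the monotonicity result of \cite{KW}. In our notation, the estimate of \cite{Du} reads $q_n<\frac{N+\al+2n}{N+\al-2n}$.

Next we describe how far the branches go. Let $\theta$ be the polar angle in the plane $(x_1,x_2)$. Let $E_n\subset E$ consist of the functions which are even and $2\pi/n$-periodic in $\theta$.

\begin{theorem}[The branches of positive solutions]\label{t:branch}
Let $\al>0$ and $1\le n\le\lceil\al/2\rceil$.
\begin{enumerate}[i)]
\item If $q_n<p_0$, which is always the case when $n=1$ or $N=2$, the branch through $(q_n,u_{q_n})$ contains a solution for every $p\in[q_n,p_0)$.
\item If $N=2$, this branch contains a closed connected set $\mathcal C_n\subset(1,\infty)\times E_n$ which meets $\mathcal S^1$ only at $(q_n,u_{q_n})$ and contains a solution for every $p>q_n$. Its nonradial elements are strictly monotone in $\theta\in(0,\pi/n)$, and the sets $\mathcal C_n$ are pairwise disjoint.
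\end{enumerate}
\end{theorem}

That the planar branches are separated and exist for all $p>q_n$ was conjectured in \cite{Am}, after Theorem 2.1.

We turn to nodal solutions. Let $z_i(\nu)$ be the $i$-th positive zero of the Bessel function $\mathcal J_\nu$, and define $\beta_1>\dots>\beta_m$ by $z_i(\beta_i)=z_m\big(\frac{N-2}{2+\al}\big)$. Let $\kappa_0=1$ and let $\kappa_k>1$ be defined by
\begin{equation}\label{kappa}
\log\frac{\kappa_k-1}{\kappa_{k-1}+1}=\frac1{\kappa_k-1}+\frac1{\kappa_{k-1}+1}.
\end{equation}
These are the numbers $\theta_k/2$ of \cite{IS,ADI}. One has $\kappa_1\approx5.1869$ and $4k+1<\kappa_k<4k+2$ for $k\ge1$. The limits of $J_i$ as $p\to1$ and as $p\to p_\al$ are, respectively,
\begin{equation}\label{ab}
a_i=\frac{2+\al}2\beta_i-\frac{N-2}2,\qquad
b_i=\begin{cases}\frac{2+\al}2\,\kappa_{m-i}&\text{if }N=2,\\[2pt] \frac{2+\al}2&\text{if }N\ge3.\end{cases}
\end{equation}
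Let $\mathcal I_i$ be the set of integers strictly between $a_i$ and $b_i$. We say that $J_i$ \emph{crosses} $j$ at $q$ if $J_i(\cdot,\al)-j$ changes sign at $q$.

\begin{theorem}[Bifurcation from every singular eigenvalue]\label{t:nod}
Let $N\ge2$, $m\ge2$ and $\al\ge0$. For every $i=1,\dots,m$ and every $j\in\mathcal I_i$ there is an exponent $q_{ij}$ at which $J_i$ crosses $j$, and $(q_{ij},u_{q_{ij}})$ is a nonradial bifurcation point. Its branch either is not compact, or contains another point of $\mathcal S^m$ at which the same integer $j$ is crossed.

For all $\al$ outside a countable set the $q_{ij}$ can be chosen pairwise distinct. Then $\mathcal S^m$ has at least $\sum_{i=1}^m\#\mathcal I_i$ nonradial bifurcation points, and
\begin{equation}\label{count}
\sum_{i=1}^m\#\mathcal I_i\ \ge\ \Big\lceil\frac\al2\Big\rceil+
\begin{cases}
\displaystyle\sum_{k=1}^{m-1}\Big[\frac{2+\al}2\big((4-\pi)k+1\big)\Big]&\text{if }N=2,\\[10pt]
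\displaystyle(m-1)^2+\sum_{k=1}^{m-1}\big([\al k]-[\al/2]\big)&\text{if }N\ge3.
\end{cases}
\end{equation}
\end{theorem}

The count in \cite[Theorems 2.2 and 2.3]{Am} is the single term $\#\mathcal I_1$; for these points that paper also provides noncompact branches inside cones. For exceptional $\al$, Theorem \ref{t:nod} still gives $\max_i\#\mathcal I_i$ distinct points.

In view of Theorem \ref{t:pos}, one might expect each $J_i$ to be monotone in $p$, and the number of crossings to be determined by the limits \eqref{ab}. This is false.

\begin{theorem}[Failure of monotonicity]\label{t:large}
Let $N\ge3$ and $m\ge2$. For $\al$ large, none of $J_1,\dots,J_{m-1}$ is monotone in $p$. Moreover, let $z_1(\beta^*)=z_m(0)$ and let $\mathcal N(\al)$ be the number of nonradial bifurcation points on $\mathcal S^m$ at which $J_1$ crosses an integer. Then
\[
\liminf_{\al\to\infty}\frac{\mathcal N(\al)}{\al}\ge\frac{2\kappa_{m-1}-\beta^*-1}{2},
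\qquad\text{while}\qquad
\lim_{\al\to\infty}\frac{\#\mathcal I_1}{\al}=\frac{\beta^*-1}2 .
\]
\end{theorem}

For $m=2$ the two constants are about $3.53$ and $0.65$.

For $m\ge2$ we obtain only lower bounds, and the exact number of bifurcation points remains open. In particular we do not know whether all the $J_i$ are monotone in the disc, nor whether $\al=0$ is exceptional in Theorem \ref{t:nod}.

\section{Preliminaries on the singular eigenvalues}\label{sec:prel}

Throughout we set
\[
c=2+\al,\qquad d=N-2,\qquad \gamma=c+d .
\]
Let $v$ be the solution of
\begin{equation}\label{v}
v''+dv'+e^{cs}|v|^{p-1}v=0,\qquad v(-\infty)=1,\quad v'(-\infty)=0 .
\end{equation}
For $1\le p<p_\al$ it has infinitely many simple zeros $s_1<s_2<\dots$, and for $p>1$ we have $u_p(x)=e^{cs_m/(p-1)}v(s_m+\log|x|)$. Put $V=pe^{cs}|v|^{p-1}$, and let $\phi_k$ solve
\begin{equation}\label{phi}
\phi''+d\phi'+\big(V-k(k+d)\big)\phi=0,\qquad e^{-ks}\phi(s)\to1\ \text{ as }s\to-\infty .
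\end{equation}
In these variables the known results read as follows. Items i) and ii) are from \cite{AG1,AG2} (see also \cite[Propositions 3.1 and 4.1]{Am}), and item iii) is from \cite{Ama,AG3,AG4,ADI}.

\begin{proposition}\label{p:known}
Let $\al\ge0$ and $1<p<p_\al$.
\begin{enumerate}[i)]
\item The $J_i$ are the numbers $k>0$ such that $\phi_k(s_m)=0$. The function $\phi_{J_i}$ has $i-1$ zeros in $(-\infty,s_m)$, and $0<J_m<c/2<J_{m-1}<\dots<J_1$.
\item Let $j\ge0$ and $0\ne h\in\mathcal H_j$. On the functions $f(|x|)h(x/|x|)$ the operator $L_p$ has $\#\{i:J_i>j\}$ negative eigenvalues. It has a kernel there only if $j=J_i$ for some $i$, and then the kernel is spanned by $\phi_j(s_m+\log|x|)h(x/|x|)$.
\item For fixed $\al$, $J_i\to a_i$ as $p\to1$ and $J_i\to b_i$ as $p\to p_\al$.
\end{enumerate}
\end{proposition}

We need joint regularity in $(p,\al)$, and locally uniform versions of iii) when $N\ge3$. Let $\mu_i(p)$ be the value of $J_i$ for $N=2$, $\al=0$. Rescaling $s$ shows that $J_i=\frac c2\mu_i(p)$ for every $\al$ when $N=2$. The last assertion of the next lemma is closely related to the large $\al$ analysis in \cite{KW,SS2}.

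\begin{lemma}\label{l:an}
The functions $J_i$ are real analytic in $(p,\al)$. If $N\ge3$, they extend continuously in $(p,\al)$ to $p=1$, and for fixed $p$ we have $\frac2cJ_i(p,\al)\to\mu_i(p)$ as $\al\to\infty$.
\end{lemma}

\begin{proof}
We regard $(k,p,d,c)$ as free parameters, near a point with $1\le p<p_\al$, $k\ge0$ and $2k+d>0$. We claim that $\Phi=\phi_k(s_m)$ is analytic in them. In the variable $t=e^{cs}$, the functions $v$ and $g=e^{-ks}\phi_k$ solve, near $t=0$,
\[
c^2tv_{tt}+c(c+d)v_t+v^p=0,\qquad c^2tg_{tt}+c(c+d+2k)g_t+pv^{p-1}g=0,
\]
with $v=g=1$ at $t=0$. The origin is a regular singular point, and
\begin{equation}\label{left}
v \text{ and } g\text{ are analytic in } t \text{ and in the parameters near } t=0.
\end{equation}
Analytic dependence persists as long as $v\ne0$. Near a zero of $v$ we take $v$ itself as independent variable, with unknowns $s$, $y=v'$, $\phi$ and $\chi=\phi'$:
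\begin{gather*}
\frac{ds}{dv}=\frac1y,\qquad \frac{dy}{dv}=-d-\frac{e^{cs}|v|^{p-1}v}{y},\qquad \frac{d\phi}{dv}=\frac\chi y,\\
\frac{d\chi}{dv}=\frac{-d\chi+\big(k(k+d)-pe^{cs}|v|^{p-1}\big)\phi}{y}.
\end{gather*}
The right-hand sides are holomorphic in the unknowns and in the parameters. They are bounded by $C|v|^{-1/2}$ for $\operatorname{Re}p>1/2$. So Picard's iteration shows that
\begin{equation}\label{right}
\begin{gathered}
s,\ v',\ \phi,\ \phi'\text{ are holomorphic in the parameters at fixed $v$,}\\
\text{uniformly and continuously for $v$ near $0$.}
\end{gathered}
\end{equation}
This proves the claim. If $\Phi=0$, then
\[
-e^{ds_m}\phi_k'(s_m)\,\partial_k\Phi=(2k+d)\int_{-\infty}^{s_m}e^{ds}\phi_k^2\,ds\neq0 .
\]
So every root $k$ continues analytically. The number of zeros of $\phi_k$ is preserved in the continuation, and by Sturm's theorem it identifies the root among those with $2k+d>0$. Hence $J_i$ is analytic.

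For $p=1$, $\phi_k$ is a multiple of $e^{-ds/2}\mathcal J_{(d+2k)/c}(\frac2ce^{cs/2})$ and $v=\phi_0$. So the $a_i$ are roots, and the argument applies to all of them if $d>0$. Finally, rescaling $s$ turns $(k,p,d,c)$ into $(2k/c,p,2d/c,2)$, and $2d/c\to0$ as $\al\to\infty$.
\end{proof}

\begin{lemma}\label{l:crit}
Let $N\ge3$ and $\al_0\ge0$. If $(p,\al)\to(p_{\al_0},\al_0)$ with $p<p_\al$, then $J_i(p,\al)\to1+\al_0/2$ for all $i$.
\end{lemma}

\begin{proof}
Let $\sigma=c/(p-1)$ and $\varepsilon=2\sigma-d$, so that $\varepsilon\to0^+$. The function $w=e^{\sigma s}v$ solves
\[
w''-\varepsilon w'-\sigma(d-\sigma)w+|w|^{p-1}w=0,
\]
and $V=p|w|^{p-1}$. The energy $\mathcal E=\frac12w'^2-\frac12\sigma(d-\sigma)w^2+\frac1{p+1}|w|^{p+1}$ satisfies $\mathcal E(-\infty)=0$ and $\mathcal E'=\varepsilon w'^2$. Thus $\mathcal E>0$, and $|w|^{p-1}>\sigma(d-\sigma)$ at each critical point of $w$. All critical points are therefore strict local maxima of $|w|$, and there is one in each nodal interval. Taking suprema over $(-\infty,s_m)$ we get
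\[
\mathcal E(s_m)\le2m\varepsilon\sup|w|\,\sup|w'|\le C\varepsilon\big(1+\mathcal E(s_m)\big).
\]
So $\mathcal E(s_m)\to0$ and $V$ is bounded on $(-\infty,s_m)$.

Consider points $\tau\le s_m$ at which $|w|$ stays away from zero. Along a subsequence, $w(\cdot+\tau)$ converges locally to a nontrivial solution of the limit equation with zero energy, that is, to a homoclinic. Hence the distance of $\tau$ from the zeros of $w$ diverges. Also $V(\cdot+\tau)$ converges locally to a translate of
\[
V_*=\tfrac14(d+c)(d+2c)\sech^2(cs/2),
\]
where $c$ now has its limit value. The ground state of $-\partial_s^2-V_*$ on $\R$ is $\sech^{\gamma/c}(cs/2)$, with eigenvalue $-\gamma^2/4$.

The numbers $-(J_i+d/2)^2$ are the first $m$ Dirichlet eigenvalues of $-\partial_s^2-V$ on $(-\infty,s_m)$. Placing a truncated ground state at each of the $m$ critical points of $w$, we obtain $\liminf(J_m+d/2)\ge\gamma/2$. Conversely, normalize the first eigenfunction so that its maximum is $1$, attained at $\tau$. Then $V(\tau)\ge d^2/4$. So along a subsequence its translates converge to a bounded positive solution of $-\psi''-V_*\psi=-\ell^2\psi$ on $\R$, with $\ell=\lim(J_1+d/2)>0$. This solution must be the ground state, and $\ell=\gamma/2$. Since $(\gamma-d)/2=c/2$, the lemma follows.
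\end{proof}

We end the section with some facts on the constants in \eqref{ab}.

\begin{lemma}\label{l:const}
Let $1\le k\le m-1$.
\begin{enumerate}[i)]
\item The quotient $(\beta_{m-k}-\beta_m)/k$ is larger than $2$ and strictly increasing in $k$. In particular $a_{m-k}>ck$.
\item If $N=2$, then $\beta_{m-k}<\pi k$. Moreover $\kappa_k/k$ is strictly decreasing in $k$.
\item If $N\ge3$, $i<m$ and $j\ge1$, then $\{\al\ge0:a_i>j\}$ is an unbounded interval.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Fix $z=z_m(\beta_m)$ and let $\vartheta(\nu)$ be the phase of $\mathcal J_\nu(z)+\mathrm i\mathcal Y_\nu(z)$. By the formulas of Nicholson and Watson \cite[\S13.73]{Wa},
\[
-\vartheta'(\nu)=\frac\pi2\,\frac{\int_0^\infty K_0(2z\sinh t)e^{-2\nu t}\,dt}{\int_0^\infty K_0(2z\sinh t)\cosh(2\nu t)\,dt}.
\]
For $\nu>0$ this is strictly decreasing and less than $\pi/2$. Its integral over $(\beta_m,\beta_{m-k})$ is $k\pi$, which gives the claim. Note that $a_{m-k}=\frac c2(\beta_{m-k}-\beta_m)$.

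ii) We have $z_i'(\nu)>1$ for $\nu>0$, see \cite{El}, and consecutive zeros of $\mathcal J_0$ differ by less than $\pi$. So $\beta_{m-k}<z_m(0)-z_{m-k}(0)<\pi k$. Next let $k\ge2$, $x=\kappa_k-1$ and $y=\kappa_{k-1}+1$. From \eqref{kappa} and $\log(x/y)\ge(x-y)/x$ we get $x-y\le2+2/(y-1)$. Therefore
\[
\kappa_k-\kappa_{k-1}\le4+\frac2{\kappa_{k-1}}<4+\frac1{k-1}<\frac{\kappa_{k-1}}{k-1}.
\]

iii) The inequality $a_i>j$ means that $F(c):=z_m(d/c)-z_i((d+2j)/c)>0$. Watson's formula \cite[\S15.6]{Wa} for a zero $z(\nu)$ can be written as
\[
\nu z'(\nu)=2z\int_0^\infty K_0\big(2z\sinh(t/\nu)\big)e^{-2t}\,dt .
\]
For given $z$ the right-hand side increases with $\nu$. Hence $F'>0$ wherever $F=0$. By i), $F>0$ for large $c$.
\end{proof}

In particular $a_i\ne b_i$ for all $i$. So no $J_i$ is constant in $p$, and for fixed $\al$ the degenerate exponents form a locally finite subset of $(1,p_\al)$.

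\section{Monotonicity for the positive solution}\label{sec:mon}

In this section $m=1$. We write $J=J_1$, $\phi=\phi_J$ and $\Lambda=J(J+d)$, and we work on $(-\infty,s_1)$, where $v>0$, $v'<0$ and $\phi>0$. Set
\[
W=-\frac{pv'}{v},\qquad Y=-\frac{e^{cs}v^p}{v'},\qquad Q=-\frac{\phi'}{\phi},\qquad \rho=e^{ds}\phi^2 .
\]
Then $V=WY$ and $\rho'=(d-2Q)\rho$, while \eqref{v} and \eqref{phi} become
\begin{equation}\label{sys}
\begin{aligned}
W'&=W^2/p-dW+V, &\qquad Y'&=\gamma Y-Y^2-V,\\
Q'&=Q^2-dQ+V-\Lambda, & (\log V)'&=c-(p-1)W/p .
\end{aligned}
\end{equation}
By \eqref{left}, $W$, $Y$ and $Q$ are analytic in $t=e^{cs}$ and in the parameters near $t=0$, and
\begin{equation}\label{exp}
W=\frac p\gamma t+O(t^2),\qquad Y=\gamma-\frac{p}{\gamma+c}t+O(t^2),\qquad Q=-J+O(t).
\end{equation}

\begin{lemma}\label{l:WY}
$W'>0$ and $Y'<0$ on $(-\infty,s_1)$.
\end{lemma}

\begin{proof}
The Pohozaev function $P=e^{ds}\big(v'^2+dvv'+\frac2{p+1}e^{cs}v^{p+1}\big)$ vanishes at $-\infty$. Since $p<p_\al$,
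\[
P'=\Big(\frac{2\gamma}{p+1}-d\Big)e^{\gamma s}v^{p+1}>0 .
\]
Hence $W'=pv^{-2}(v'^2+dvv'+e^{cs}v^{p+1})>pv^{-2}e^{-ds}P>0$. Next, $Y'=-YF$ with $F=W+Y-\gamma$, and $F>0$ near $-\infty$ by \eqref{exp}. At a first zero of $F$ we would have $F'=W'>0$, which is impossible.
\end{proof}

The next lemma contains the information on the eigenfunction which makes the argument work.

\begin{lemma}\label{l:Q}
$(Q+Y)'>0$ and $(W-Q)'>0$ on $(-\infty,s_1)$.
\end{lemma}

\begin{proof}
Let $R=Q+Y-d-c/2$. By \eqref{sys},
\[
R'=Q^2-dQ+\gamma Y-Y^2-\Lambda,\qquad (\rho R')'=-2\rho RY' .
\]
We have $R(-\infty)=c/2-J>0$. At a zero of $R$ the first identity gives $R'=\frac c2(\frac c2+d)-\Lambda>0$. Hence $R>0$ everywhere. So $\rho R'$ is strictly increasing, and it vanishes at $-\infty$. This proves the first inequality.

Now let $S=W-Q$. Again by \eqref{sys},
\[
S'=W^2/p-dW-Q^2+dQ+\Lambda,\qquad (\rho S')'=2\rho\,(W/p-Q)\,W' .
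\]
The factor $W/p-Q$ has the sign of $\Omega=e^{ds}(v\phi'-v'\phi)$. This function vanishes at $-\infty$ and at $s_1$, and
\[
\Omega'=e^{ds}v\phi\Big(\Lambda-\frac{p-1}pV\Big).
\]
By \eqref{sys} and Lemma \ref{l:WY}, $V$ is strictly log-concave, and it tends to $0$ at both ends. So $\Omega'$ is positive, then negative, then positive. Consequently $\Omega$ is first positive and then negative, and $\rho S'$ first increases and then decreases. Its limit at $-\infty$ is $0$. As $s\to s_1$, both $\phi Q$ and $\phi W/p$ tend to $-\phi'(s_1)$, so
\[
\rho S'\to(p-1)e^{ds_1}\phi'(s_1)^2>0 .
\]
Therefore $\rho S'>0$ on the whole interval.
\end{proof}

By Lemma \ref{l:WY}, either $Y$ or $W$ can serve as independent variable. We consider two cases, with $d$ fixed:
\[
\text{(P)}\quad \tau=p,\ \ Z=Y;\qquad\qquad \text{(A)}\quad \tau=c,\ \ Z=W .
\]
In each case let $D$ be the derivative with respect to the parameter $\tau$ at fixed $Z$, that is, $Df=\partial_\tau f-f'\,\partial_\tau Z/Z'$. It satisfies
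\begin{equation}\label{comm}
D(f')=(Df)'+f'\,\frac{D(Z')}{Z'} .
\end{equation}
Moreover \eqref{sys} gives
\begin{equation}\label{DZ}
D(Y')=-DV\ \text{ in case (P)},\qquad D(W')=DV\ \text{ in case (A)}.
\end{equation}

\begin{lemma}\label{l:DV}
On $(-\infty,s_1)$ we have $DV<0$ in case {\rm(P)} and $DV>0$ in case {\rm(A)}.
\end{lemma}

\begin{proof}
Let $\zeta=DV/V$. In case (P) we have $\zeta=D\log W$. By \eqref{exp}, $W/(\gamma-Y)$ is a positive analytic function of $(Y,p)$ near $Y=\gamma$, so $\zeta$ is bounded at $-\infty$. Applying $D$ to $(\log W)'=W/p+Y-d$ and using \eqref{comm}, \eqref{DZ} we find
\[
\zeta'=A\zeta-\frac W{p^2},\qquad A=\frac Wp+\frac{V(\log W)'}{Y'} .
\]
By \eqref{exp}, $A\to-(\gamma+c)$ as $s\to-\infty$. Thus $\zeta\exp(-\int A)$ vanishes at $-\infty$ and is strictly decreasing, so $\zeta<0$.

In case (A) we have $\zeta=D\log Y$. It is bounded at $-\infty$ because $Y$ is a positive analytic function of $(W,c)$ near $W=0$. Applying $D$ to the last equation in \eqref{sys} gives
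\[
\zeta'=-\frac{V'}{W'}\,\zeta+1,
\]
and $V'/W'\to\gamma$ as $s\to-\infty$. The same argument yields $\zeta>0$.
\end{proof}

\begin{proposition}\label{p:mon}
With $D$ as in case {\rm(P)} and in case {\rm(A)} respectively,
\begin{align*}
\partial_p\Lambda\int_{-\infty}^{s_1}\rho\,ds&=\int_{-\infty}^{s_1}\rho\,\frac{DV}{Y'}\,(Q+Y)'\,ds>0,\\
\partial_\al\Lambda\int_{-\infty}^{s_1}\rho\,ds&=\int_{-\infty}^{s_1}\rho\,\frac{DV}{W'}\,(W-Q)'\,ds>0 .
\end{align*}
\end{proposition}

\begin{proof}
Applying $D$ to the equation for $Q$ and using \eqref{comm}, we obtain
\begin{equation}\label{key}
(\rho\,DQ)'=\rho\Big(DV-Q'\,\frac{D(Z')}{Z'}-\partial_\tau\Lambda\Big).
\end{equation}
We check that $\rho\,DQ$ vanishes at both ends. Near $-\infty$, $Q$ is analytic in $(Z,\tau)$ by \eqref{exp}. So $DQ$ is bounded, while $\rho\to0$.

Near $s_1$, let $\delta$ be the derivative in $\tau$ at fixed $v$. Then
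\[
\rho\,DQ=e^{ds}\big(\phi'\,\delta\phi-\phi\,\delta\phi'\big)-\rho Q'\,\frac{\delta\log Z}{(\log Z)'} .
\]
By \eqref{right}, $\delta s$, $\delta v'$, $\delta\phi$ and $\delta\phi'$ are continuous up to $v=0$. There $\phi=0$ for every $\tau$, so $\delta\phi\to0$ and the first term vanishes in the limit. In the second term $\rho Q'$ is bounded, $\delta\log Z=O(|\log v|)$, and $|(\log Z)'|$ is of the order of $1/v$. So this term vanishes too.

Integrating \eqref{key} and using \eqref{DZ} gives the two identities. The integrands on the right are positive by Lemmas \ref{l:WY}, \ref{l:Q} and \ref{l:DV}.
\end{proof}

\section{Global bifurcation}\label{sec:bif}

Solutions of \eqref{H} are the fixed points of $T(p,u)=(-\Delta)^{-1}(|x|^\al|u|^{p-1}u)$. This map is completely continuous, and it is of class $C^1$ in $u\in E$ for every $p$, also in the supercritical range. It preserves each $E_n$, and also the space $E_\infty$ of functions independent of $\theta$. For $n\in\{1,2,\dots,\infty\}$, let $N_j^{(n)}$ be the dimension of the subspace of $\mathcal H_j$ having the symmetry of $E_n$. A harmonic polynomial of degree $j$ contains only frequencies $\ell\le j$ in $\theta$, and the frequency $j$ appears only through $(x_1\pm\mathrm ix_2)^j$. Hence for finite $n$
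\begin{equation}\label{dim}
N_j^{(n)}=N_j^{(\infty)}\ \text{ if }j<n,\qquad N_n^{(n)}=N_n^{(\infty)}+1 .
\end{equation}
By Proposition \ref{p:known}, the Leray--Schauder index in $E_n$ of a nondegenerate $u_p$ is
\begin{equation}\label{ind}
(-1)^{m_n(p)},\qquad m_n(p)=\sum_{i=1}^m\ \sum_{0\le j<J_i}N_j^{(n)} .
\end{equation}

Let $\mathcal Z\subset\mathcal S^m$ be the locally finite set of degenerate points. Let $\Sigma^m_n$ be the closure of the set of solutions in $(1,p_\al)\times E_n$ not lying on $\mathcal S^m$. We use Rabinowitz's theorem in the following form, see \cite{Ra} and \cite[Section II.3]{Ki}:
\begin{enumerate}
\item[(R)] if a connected component of $\Sigma_n^m\cup\mathcal Z$ is compact, then the jumps of the index \eqref{ind} at its points of $\mathcal Z$ add up to zero.
\end{enumerate}

\begin{proposition}\label{p:bif}
If some $J_i$ crosses an integer at $q$, then $(q,u_q)$ is a nonradial bifurcation point. For each integer $j$, a compact branch contains an even number of points of $\mathcal S^m$ at which $j$ is crossed.
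\end{proposition}

\begin{proof}
Let $\mathcal C$ be a compact component of $\Sigma^m\cup\mathcal Z$. Let $k_j$ be the number of points of $\mathcal C\cap\mathcal Z$ at which $j$ is crossed. At each of them this happens for one index $i$ only, because the $J_i$ are distinct.

Fix $n\le\infty$. The components of $\Sigma^m_n\cup\mathcal Z$ through the points of $\mathcal C\cap\mathcal Z$ are contained in $\mathcal C$, so (R) applies to them. The index jumps by $\pm2$ where $m_n$ changes parity, and does not jump elsewhere. Therefore $m_n$ changes parity at an even number of points of $\mathcal C\cap\mathcal Z$. In other words,
\[
\sum_jk_jN_j^{(n)}\quad\text{is even for every }n\le\infty .
\]
Suppose that some $k_j$ is odd, and let $n$ be the largest such $j$. By \eqref{dim}, the sum $\sum_jk_j\big(N_j^{(n)}-N_j^{(\infty)}\big)$ is odd, a contradiction. So all the $k_j$ are even.

If a crossing point did not belong to $\Sigma^m$, it would be a compact component by itself, with some $k_j=1$. This proves the first assertion as well.
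\end{proof}

For positive solutions we also need a priori bounds. They follow from the blow-up method of Gidas and Spruck, and the second statement is essentially \cite[Theorem 3.1]{AG14}. We include the argument to cover $N=2$ and the uniformity in $p$.

\begin{lemma}\label{l:bound}
Fix $\al\ge0$ and $\bar p\in(1,p_0)$. Then $\|u\|_\infty^{p-1}$ is uniformly bounded over the positive solutions of \eqref{H} with $1<p\le\bar p$. For $p$ close to $1$ all positive solutions are radial.
\end{lemma}

\begin{proof}
Suppose that $M_k=\|u_k\|_\infty^{p_k-1}\to\infty$, with $p_k\to p\in[1,\bar p]$, and let $x_k$ be a maximum point of $u_k$. If $M_k|x_k|^{c}$ is bounded, we rescale $u_k/\|u_k\|_\infty$ around $0$ by the length $M_k^{-1/c}$. Otherwise we rescale it around $x_k$ by the length $(M_k|x_k|^\al)^{-1/2}$. In the limit we find a bounded positive solution of $-\Delta U=|x|^\al U^p$ in $\R^N$, or of $-\Delta U=U^p$ in $\R^N$ or in a half-space with Dirichlet conditions. For $1<p<p_0$ no such solution exists \cite{GS1,GS2,PS}. For $p=1$ it is excluded by comparison with the first eigenfunction of a large ball.

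Now let $p_k\to1$, and let $\lambda_1<\lambda_2$ be the first two Dirichlet eigenvalues of $-\Delta\omega=\lambda|x|^\al\omega$ in $B$. By the first part, $u_k/\|u_k\|_\infty$ converges along subsequences to a nonnegative eigenfunction, so $M_k\to\lambda_1$. If $u_k$ is nonradial, one of its angular derivatives $w$ is a nontrivial solution of the linearized problem with zero mean on every sphere $|x|=r$. Then
\[
\lambda_2\int_B|x|^\al w^2\le\int_B|\nabla w|^2\le p_kM_k\int_B|x|^\al w^2,
\]
which is false for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pos}]
Analyticity and monotonicity are given by Lemma \ref{l:an} and Proposition \ref{p:mon}. Since $a_1=0$ and $b_1=1+\al/2$, the function $J=J_1$ takes each of the values $n=1,\dots,\lceil\al/2\rceil$ exactly once, at a point $q_n$, and it takes no other integer value. Item i) follows from Proposition \ref{p:known}.

Bifurcation can occur only at degenerate points, and by Proposition \ref{p:bif} it occurs at every $q_n$. The integer $n$ is crossed only once along $\mathcal S^1$, so the branch through $(q_n,u_{q_n})$ is not compact. By the maximum principle and Hopf's lemma, positivity is an open and closed condition among nontrivial solutions, and the trivial solution is isolated. So the branch consists of positive solutions. By Lemma \ref{l:bound} it stays away from $p=1$.

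For the local statement let $\eta=1-|x|^2$. Writing $u^p=\eta^p(u/\eta)^p$, we see that $T$ is analytic on the open set where $u/\eta>0$ on $\overline B$. Up to a factor there is one $O(N-1)$-invariant $h\in\mathcal H_n$. The functions $\psi_p=\phi_{J}(s_1+\log|x|)h(x/|x|)$ solve
\[
L_p\psi_p=\big(n(n+d)-\Lambda(p)\big)\psi_p/|x|^2,
\]
and $\psi=\psi_{q_n}$ spans the invariant kernel of $L_{q_n}$. Testing with $\psi$, dividing by $p-q_n$ and letting $p\to q_n$, we get
\[
\int_B\psi\,\Big(\frac{dL_p}{dp}\Big|_{p=q_n}\Big)\psi=-\partial_p\Lambda\int_B\frac{\psi^2}{|x|^2}\ne0 .
\]
This is the transversality condition of the Crandall--Rabinowitz theorem \cite{CR}, which completes ii).

By the implicit function theorem $q_n$ is analytic on $(2n-2,\infty)$, with $q_n'=-\partial_\al J/\partial_pJ<0$. If $1<p<p_{2n-2}$, then $J(p,2n-2)<n$, while $J(p,\al)\to\infty$ as $\al\to\infty$ by Lemma \ref{l:an} (by scaling if $N=2$). So $p$ is a value of $q_n$. If instead $N\ge3$ and $p=p_{\al_0}$ with $\al_0\ge2n-2$, then monotonicity and Lemma \ref{l:crit} give $J(p,\al)>1+\al_0/2\ge n$ for all admissible $\al$, that is, for all $\al>\al_0$. So $p$ is not a value of $q_n$. This proves iii).
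\end{proof}

\begin{proof}[Proof of Theorem \ref{t:branch}]
By Theorem \ref{t:pos} iii), $q_1<p_0$. By Lemma \ref{l:bound} and elliptic regularity, the positive solutions in $\Sigma^1$ with $p\le\bar p$ form a compact set for every $\bar p<p_0$. So a closed, connected, noncompact set of positive solutions in $\Sigma^1$ which contains $(q_n,u_{q_n})$ contains a solution for every $p\in[q_n,p_0)$. This proves i).

Let $N=2$. The index \eqref{ind} in $E_n$ jumps at $q_n$, so $(q_n,u_{q_n})\in\Sigma^1_n$ by (R). Let $\mathcal C_n$ be its component in $\Sigma_n^1$. We use the angular derivative to separate the branches, an idea which goes back to Dancer \cite{D92} and appears in \cite{GI,Am}.

For $(p,u)\in\mathcal C_n$ let $\ell_1<\ell_2$ be the first two Dirichlet eigenvalues of $-\Delta-p|x|^\al u^{p-1}$ in the sector $\{x\in B:0<\theta<\pi/n\}$. They depend continuously on $(p,u)$. If $u$ is nonradial, $\partial_\theta u$ is an eigenfunction with eigenvalue $0$. By continuity $0$ is an eigenvalue at every point of $\mathcal C_n$. Hence the subset $\{\ell_1=0\}$ of $\mathcal C_n$ coincides with $\{\ell_2>0\}$, and it is both closed and open.

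For the radial solution $u_p$ we have $\ell_1=0$ if and only if $J(p)=n$, that is, $p=q_n$. Therefore $\ell_1=0$ on all of $\mathcal C_n$, and $\mathcal C_n$ meets $\mathcal S^1$ only at $(q_n,u_{q_n})$. By (R) it is not compact, so it contains a solution for every $p>q_n$. For its nonradial elements $\partial_\theta u$ is a first eigenfunction, and does not vanish in the sector. Their minimal period in $\theta$ is then $2\pi/n$, so the sets $\mathcal C_n$ are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nod}]
If $j\in\mathcal I_i$, the analytic function $J_i(\cdot,\al)-j$ has limits of opposite sign at the ends of $(1,p_\al)$. So it has finitely many zeros, of odd total multiplicity, and $J_i$ crosses $j$ somewhere. Proposition \ref{p:bif} gives the first part of the theorem.

We have $\#\mathcal I_m=\lceil\al/2\rceil$. For $1\le k<m$, Lemma \ref{l:const} shows that $\mathcal I_{m-k}$ contains the integers in $[\frac c2\pi k,\frac c2(4k+1)]$ if $N=2$, and those in $(\frac c2,ck]$ if $N\ge3$. This proves \eqref{count}.

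Call a zero $(p,\al)$ of $J_i-j$ \emph{shared} if $J_h(p,\al)$ is an integer for some $h\ne i$. It remains to show that, for $\al$ outside a countable set and $j\in\mathcal I_i$, $J_i$ crosses $j$ at a zero which is not shared. Such zeros are distinct for distinct pairs $(i,j)$.

\emph{The case $N=2$.} At a shared zero some ratio $\mu_i(p)/\mu_h(p)$ with $i<h$ is rational. This ratio is analytic and not constant. Indeed, if $h=m$ it diverges as $p\to1$. If $h<m$, Lemma \ref{l:const} shows that its limits at $p=1$ and $p=\infty$ satisfy
\[
\frac{\beta_i}{\beta_h}>\frac{m-i}{m-h}>\frac{\kappa_{m-i}}{\kappa_{m-h}} .
\]
So only countably many $p$ can occur. For each of them, $\frac c2\mu_i(p)$ is an integer for only countably many $\al$. For all other $\al$ there are no shared zeros at all.

\emph{The case $N\ge3$.} Fix $i$ and $j\ge1$, and set
\[
f=J_i-j,\qquad g=\prod_{h\ne i}\sin(\pi J_h).
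\]
The shared zeros are the common zeros of $f$ and $g$. Let $I=\{\al\ge0:a_i>j\}$ if $i<m$, and $I=[0,\infty)$ if $i=m$. By Lemma \ref{l:const}, $I$ is an unbounded interval which contains every $\al$ with $j\in\mathcal I_i$.

As $\al$ varies in a compact subset of $I$, the shared zeros stay in a compact subset of the parameter region $\{1<p<p_\al\}$. They cannot approach $p=1$, by Lemma \ref{l:an} and $a_i\ne j$. They cannot approach $p=p_\al$, because there $J_i-J_h\to0$ by Lemma \ref{l:crit}, while $|J_i-J_h|\ge1$ for some $h$ at a shared zero. Let $\epsilon(\al)$ be the parity of the number of shared zeros of $f(\cdot,\al)$, counted with their multiplicity as zeros of $f(\cdot,\al)$.

We claim that each $\al_0\in I$ has a punctured neighbourhood in $I$ on which $\epsilon$ is constant. For $\al$ near $\al_0$, every shared zero is close to one of the finitely many shared zeros $(q,\al_0)$. In the factorial ring of real analytic germs at $(q,\al_0)$ write $f=f_1f_2$, where $f_1$ collects the irreducible factors of $f$ that divide $g$, with their multiplicities. Then $f_2$ and $g$ are coprime germs in two variables, so they have no common zero in a punctured neighbourhood of $(q,\al_0)$. Hence, for $\al\ne\al_0$ close to $\al_0$, the shared zeros near $q$ are exactly the zeros of $f_1(\cdot,\al)$, with the same multiplicities. The parity of their number is determined by the signs of $f_1(q\pm\delta,\al)$ for a small fixed $\delta>0$, and these signs do not depend on $\al$. The claim follows.

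Since $I$ is connected, $\epsilon$ is constant outside a locally finite subset of $I$. We show that this constant is even. If $i<m$ and $\al$ is large, then $J_i>c/2>j$ and $f$ has no zeros. If $i=m$, then $J_m<1\le j$ at $\al=0$, and by compactness there are no shared zeros for small $\al$.

Thus, for $\al$ outside a countable set and $j\in\mathcal I_i$, the zeros of $f(\cdot,\al)$ have odd total multiplicity and the shared ones have even total multiplicity. So some zero of odd multiplicity is not shared. Taking the union of the exceptional sets over all $(i,j)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
Let $i<m$. By Lemma \ref{l:const}, as $\al\to\infty$ the number $\frac2ca_i$ tends to a limit in $(1,\kappa_{m-i})$, which equals $\beta^*$ if $i=1$. On the other hand $\frac2cb_i=1$. This gives the asymptotics of $\#\mathcal I_1$.

Given a small $\varepsilon>0$, choose $\bar p$ such that $\mu_i(\bar p)>\kappa_{m-i}-\varepsilon$. For $\al$ large we have $\bar p<p_\al$ and, by Lemma \ref{l:an},
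\[
J_i(\bar p,\al)>\tfrac c2(\kappa_{m-i}-\varepsilon)>\max\{a_i,b_i\}.
\]
So $J_i$ is not monotone in $p$. Moreover $J_1$ crosses every integer of $(a_1,J_1(\bar p,\al))$ at some exponent in $(1,\bar p)$, and every integer of $(c/2,J_1(\bar p,\al))$ at some exponent in $(\bar p,p_\al)$. These exponents are all distinct, and each gives a nonradial bifurcation point by Proposition \ref{p:bif}. Hence
\[
\mathcal N(\al)\ge\tfrac c2\big(2\kappa_{m-1}-\beta^*-1-2\varepsilon-o(1)\big)\qquad\text{as }\al\to\infty,
\]
and $\varepsilon$ is arbitrary.
\end{proof}

\end{document}
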